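\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Fi{{\mathbf F_\infty}}
\newcommand\Lc{{\mathcal L}}
\newcommand\eps{\epsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\fp{^{*\infty}}
\newcommand\vn{\mathbin{\bar\otimes}}

\begin{document}

\title{Tail inclusions of quantum exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all inclusions $N\subseteq M$ in which $M$ is generated by a quantum exchangeable sequence of self-adjoint operators and $N$ is its tail algebra. When $M$ is a factor and $\Cpx\ne N\ne M$, the only obstruction is the one imposed by the noncommutative de Finetti theorem. In that case the variables can also be given any nondegenerate compactly supported distribution, with one genuine exception. In particular, projections suffice whenever $\dim N\ge3$.
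\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, the terms of an infinite exchangeable sequence are independent and identically distributed once one conditions on the tail. K\"ostler and Speicher~\cite{KS} found the free counterpart, in which Wang's quantum permutations~\cite{W} take the place of permutations and freeness with amalgamation takes the place of conditional independence. It follows that if a quantum exchangeable sequence generates the von Neumann algebra $M$ and has tail algebra $N$, then $M$ is a free product, amalgamated over $N$, of infinitely many copies of one algebra. We call such an $M$ a \emph{free power} over $N$.

Dykema and K\"ostler~\cite[Theorem 3.3]{DK} proved that every countably generated $N$, with any faithful normal state, is a tail algebra. Their construction does not let one choose $M$ or the variables: it makes the center of $N$ central in $M$, and it produces atomic distributions. They also showed that a sequence of projections can give the inclusion $\Cpx^2\subseteq L(\Fi)$ \cite[Example 4.8]{DK}. Later work~\cite{C,DKW} replaces each variable by a representation of an algebra. In that setting \cite{DKW} parametrizes the quantum symmetric states by data subject to a minimality condition, and \cite{DDM,DM} compute the center of $M$. The paper \cite{DDM} also shows that tracial quantum symmetric states can be approximated by factorial ones, without fixing the tail algebra. These results leave open which inclusions $N\subseteq M$ come from a sequence of self-adjoint variables, and with which distributions.

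We prove the following.
\begin{itemize}
\item[$\diamond$] An inclusion comes from a quantum exchangeable sequence if and only if it is a free power and has the form that is forced on the central summands where $N=M$ or where $N$ is central (see Theorem~\ref{thm:main}).
\item[$\diamond$] If $M$ is a factor and a free power over $N$, with $\Cpx\ne N\ne M$, then the variables can be given any compactly supported distribution $\mu$ other than a point mass, unless $\dim N=2$ and $\mu$ is carried by two points (see Theorem~\ref{thm:law}). In that exceptional case $L(\Fi)$ is the only II$_1$ factor that occurs (see Proposition~\ref{prop:exception}).
\item[$\diamond$] Every $(N,\phi)$ is the tail algebra of a sequence that has any given nondegenerate compactly supported distribution and generates the factor $(N,\phi)*L(\Fi)$ (see Corollary~\ref{cor:DK}).
\end{itemize}
We do not treat prescribed distributions for nonfactors, nor do we classify the type III factors that occur in the exceptional case.

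An essential input is the recent solution of the generator problem~\cite{OAI}. It supplies two generators of a corner of $M$, and our task is to encode them, together with $N$, in one operator. Encoding generators in matrix entries is an old technique (see~\cite{Wo}). Section~\ref{sec:factors} uses the free subproducts of Dykema and R\u adulescu~\cite{DR,D02} and Pe\l czy\'nski's decomposition method.

\section{Preliminaries}

All von Neumann algebras have separable predual. This is automatic for a countably generated algebra with a faithful normal state. The letter $\phi$ denotes a faithful normal state, and $\|y\|_\phi=\phi(y^*y)^{1/2}$. We write $p^\perp=1-p$, $Z(M)$ for the center of $M$, and $\Lc=L(\Fi)$ with its trace.

An \emph{extension} of $N$ is a von Neumann algebra $A\supseteq N$ with a faithful normal conditional expectation $E:A\to N$. We write $A\cong_NB$ if some isomorphism fixes $N$ pointwise and intertwines the expectations. Let $A\fp$ be the free product, amalgamated over $N$, of countably infinitely many copies of $A$. An extension $M$ is a \emph{free power} if $M\cong_NA\fp$ for some $A$. In that case
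\[
M\cong_NM\fp\cong_NM*_NM.
\]
Permutations of the copies of $A$ act on $A\fp$ by $E$-preserving automorphisms. The decomposition of $L^2(A\fp)$ into reduced words shows that only the elements of $N$ are fixed by all finite permutations.

The \emph{tail algebra} of a sequence $(x_i)$ is $\bigcap_nW^*(x_i:i\ge n)$. For the definition of quantum exchangeability see~\cite{KS}. We use it only through the next theorem, which combines \cite[Theorem 1.1, Proposition 3.1]{KS} with \cite[Proposition 3.1]{DK}.

\begin{thm}[\cite{KS,DK}]\label{thm:KS}
\begin{enumerate}[(a)]
\item Let $(x_i)$ be a self-adjoint quantum exchangeable sequence generating $(M,\phi)$, with tail algebra $N$. Then there is a $\phi$-preserving conditional expectation onto $N$, and $M\cong_NW^*(N,x_1)\fp$, with $x_i$ corresponding to the $i$th copy of $x_1$.
\item Let $A$ be an extension of $N$, let $\phi$ be a faithful normal state on $N$, and let $x=x^*\in A$. The copies of $x$ in $(A\fp,\phi\circ E)$ are quantum exchangeable. Their tail algebra is the smallest von Neumann subalgebra $T\subseteq N$ such that $E(b_0xb_1\cdots xb_n)\in T$ for all $n$ and all $b_j\in T$.
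\end{enumerate}
\end{thm}

We need three further results. In (a), the case of II$_1$ factors is \cite[Theorem 1.2]{OAI}, and the reduction to that case is due to Willig~\cite{Wi}.

\begin{thm}\label{thm:known}
\begin{enumerate}[(a)]
\item \textup{(\cite{OAI,Wi})} Every von Neumann algebra with separable predual is generated by two self-adjoint elements.
\item \textup{(\cite[\S5]{DM})} For every extension $A$ of $N$, we have $Z(A\fp)=Z(A)\cap N$.
\item \textup{(\cite{D93})} If $G$ is a hyperfinite tracial algebra, then $G*\Lc\cong\Lc$. If $G\ne\Cpx$ is abelian, then the free product of infinitely many copies of $G$ is $\Lc$.
\end{enumerate}
\end{thm}

\begin{defi}
Let $N\subseteq M$ and let $\phi$ be a faithful normal state on $M$. The triple $(M,N,\phi)$ is \emph{realized} if some self-adjoint quantum exchangeable sequence in $(M,\phi)$ generates $M$ and has tail algebra $N$. It is \emph{realized with distribution $\mu$} if, in addition, the terms have distribution $\mu$ under $\phi$.
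\end{defi}

For elements $x,y,\dots$ of an extension $M$, let $\langle x,y,\dots\rangle$ be the smallest unital von Neumann subalgebra that contains them and is mapped into itself by $E$.

\begin{lemma}\label{lem:reduce}
Let $M$ be an extension of $N$ and suppose $\phi=\phi\circ E$. If $x=x^*\in M$ satisfies $N\subseteq\langle x\rangle$ and $\langle x\rangle\fp\cong_NM$, then $(M,N,\phi)$ is realized with the distribution of $x$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:KS}(b) to $A=\langle x\rangle$. The expectation maps $W^*(T,x)$ into $T$. Hence $W^*(T,x)=A$ and $N=E(A)=T$. The algebra generated by the copies of $x$ therefore contains $N$, and so it contains every copy of $A$.
\end{proof}

We will often use the following observation, where $B$ is a von Neumann subalgebra of $M$ and $p$ is a projection.
\begin{equation}\label{eq:cover}
\parbox{0.83\textwidth}{If $B$ contains $pMp$ and partial isometries $v_k$ such that $v_k^*v_k\le p$ and $z=\sum_kv_kv_k^*$ is a projection, then $B$ contains $zMz$.}
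\end{equation}

\section{Inclusions of tail algebras}

We first show that, outside two degenerate situations, one self-adjoint element together with $E$ generates an extension.

\begin{prop}\label{prop:single}
Let $M$ be an extension of $N$ with $Z(M)\subseteq N$. Suppose that $cN\ne cM$ and $cN\not\subseteq Z(M)$ for every nonzero central projection $c$ of $M$. Then $M=\langle x\rangle$ for some self-adjoint $x$.
\end{prop}

\begin{proof}
We claim that every nonzero central summand $cM$ contains a projection $f$ that does not commute with $E(f)$. Suppose not. Take a projection $e\in cN$ and $h=h^*\in cM$. Put $f_s=\exp(ish)\,e\exp(-ish)$ and differentiate $[f_s,E(f_s)]=0$ at $s=0$. We find that $[h-E(h),e]$ commutes with $e$. This commutator is off-diagonal with respect to $e$, so it vanishes. Thus $eM(c-e)\subseteq N$. The set $eM(c-e)$ generates $c'M$, where $c'$ is the product of the central supports of $e$ and $c-e$. By hypothesis $c'=0$, so $e$ is central. Hence $cN\subseteq Z(M)$, a contradiction.

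Since $E$ is $Z(M)$-linear, a maximality argument now gives a projection $f$ for which $y=fE(f)f^\perp$ has central support $1$. Let $y=w|y|$ be the polar decomposition. Then $p=w^*w\le f^\perp$ and $p'=ww^*\le f$ have central support $1$. So there are countable families of partial isometries with
\[
f^\perp-p=\sum_kv_kv_k^*,\quad v_k^*v_k\le p,\qquad
f-p'=\sum_ku_ku_k^*,\quad u_k^*u_k\le p'.
\]
By Theorem~\ref{thm:known}(a), $pMp$ has self-adjoint generators $a,a'$. Put
\begin{align*}
x'&=a+\sum_k2^{-k}(v_kv_k^*+v_k+v_k^*)\in f^\perp Mf^\perp,\\
x''&=wa'w^*+\sum_k2^{-k}(u_ku_k^*+u_k+u_k^*)\in fMf,
\end{align*}
and let $x=x'+x''+\kappa f$, where $\kappa>\|x'\|+\|x''\|$.

Then $f$ is a spectral projection of $x$. Hence $\langle x\rangle$ contains $f,y,w,p,p',x',x''$. It contains $a=px'p$ and $a'=w^*x''w$, and so it contains $pMp$. Each $v_kv_k^*$ is a spectral projection of $(f^\perp-p)x'(f^\perp-p)$, and $v_kv_k^*x'p=2^{-k}v_k$. Thus $v_k\in\langle x\rangle$, and likewise $u_k\in\langle x\rangle$. Now apply \eqref{eq:cover} to the partial isometries $p$, $v_k$, $w$ and $u_kw$.
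\end{proof}

For a factor $M$ and $N=\Cpx^2$, the proposition says that $M$ is generated by a projection and a self-adjoint element. It therefore contains the generator theorem for factors.

\begin{thm}\label{thm:main}
The triple $(M,N,\phi)$ is realized if and only if there is a $\phi$-preserving conditional expectation $E:M\to N$ for which the following hold.
\begin{enumerate}[(i)]
\item $M$ is a free power over $N$.
\item If $c$ is a central projection of $M$ and $cN=cM$, then $cM$ is abelian.
\item If $c$ is a central projection of $M$, $cN\subseteq Z(M)$, and $cM$ has no abelian direct summand, then $cM\cong_{cN}cN\vn\Lc$, with expectation $\mathrm{id}\otimes\tau$.
\end{enumerate}
In particular, if $M$ is a factor and $\Cpx\ne N\ne M$, then (i) alone is necessary and sufficient.
\end{thm}

\begin{proof}
Note that (i) implies $Z(M)\subseteq N$, by Theorem~\ref{thm:known}(b).

Suppose $(x_i)$ realizes the triple. Then (i) is Theorem~\ref{thm:KS}(a). If $cN=cM$, then $cx_i=cE(x_i)=cE(x_1)$ for all $i$, which gives (ii). For $c$ as in (iii), disintegrate $(cM,E)$ over its center $cN$ into pairs $(M_\omega,\phi_\omega)$. Almost every $M_\omega$ differs from $\Cpx$ and is generated by self-adjoint elements $x_i(\omega)$ that are free and identically distributed under the faithful state $\phi_\omega$. By Theorem~\ref{thm:known}(c), $M_\omega\cong\Lc$ and $\phi_\omega$ is its trace. A direct integral of mutually isomorphic factors is a tensor product \cite[\S IV.8]{T}, and $E$ is the center-valued trace. This proves (iii).

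Conversely, assume (i)--(iii). Let $c_0$ be the largest central projection with $c_0M$ abelian, so that $c_0M=c_0N$. Let $c_1\le c_0^\perp$ be the largest central projection with $c_1N\subseteq Z(M)$, and put $c_2=1-c_0-c_1$. Using (iii), consider
\[
A=c_0N\oplus\big(c_1N\vn L(\Ints)\big)\oplus c_2M\subseteq M.
\]
By (i) and (iii), $A\fp\cong_NM$. The first two summands of $A$ are abelian, so each has a self-adjoint generator. By (ii) and the choice of $c_1$, Proposition~\ref{prop:single} applies to the third. Translate these three operators so that their spectra are disjoint, and let $x$ be their direct sum. Then $\langle x\rangle=A$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\section{Free powers that are factors}\label{sec:factors}

In this section and the next, $M$ is a factor and a free power over $N\ne M$, and $\phi=\phi\circ E$. The first lemma adapts the computation of centers in~\cite{DDM,DM}.

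\begin{lemma}\label{lem:comm}
For every extension $X$ of $N$, we have $M'\cap(M*_NX)=\Cpx$.
\end{lemma}

\begin{proof}
Write $M=A\fp$, with copies $A_i$ of $A$, and let $u\in M'\cap(M*_NX)$. Let $E_I$ be the canonical expectation onto the algebra generated by $X$ and the $A_i$ with $i\in I$. Put $u_n=E_{\{1,\dots,n\}}(u)$. For $i>n$, the element $E_{\{1,\dots,n,i\}}(u)$ commutes with $A_i$. Its difference from $u_n$ tends to $0$ in $\|\cdot\|_\phi$ as $i\to\infty$, since these differences are mutually orthogonal components of $u$. Applying the transposition $(n+1\ \,i)$ and letting $i\to\infty$, we see that $u_n$ commutes with $A_{n+1}$.

Let $v=u_n-E(u)$ and $a\in A_{n+1}\cap\ker E$. The three terms in $av-va+[a,E(u)]=0$ are mutually orthogonal, so $av=0$. By freeness,
\[
E(v^*E(a^*a)v)=E(v^*a^*av)=0,
\]
so $E(a^*a)v=0$. Let $p\in N$ be the complement of the supremum of the supports of all these $E(a^*a)$. Then $ap=0$ for all $a\in A\cap\ker E$. Hence $Mp\subseteq N$, and so $MpM\subseteq N$. As $M$ is a factor different from $N$, this forces $p=0$. Therefore $v=0$ for every $n$, and $u=E(u)\in Z(M)$.
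\end{proof}

Fix a decomposition $M=P*_NP'$ with $P\cong_NP'\cong_NM$.

\begin{lemma}\label{lem:indep}
Let $F\subseteq P$ be a finite-dimensional unital $*$-subalgebra.
\begin{enumerate}[(a)]
\item There are an outer, $E$-preserving automorphism $\theta$ of $M$ of order two, fixing $P$ pointwise, and a projection $g\in F'\cap M$ with $g+\theta(g)=1$. In particular, $M$ is not of type I.
\item There is a diffuse abelian subalgebra $D\subseteq F'\cap M$ such that $E(yd)=E(y)\phi(d)$ for all $y\in P$ and $d\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $P'$ as a free product of two copies of $M$ and let $\theta$ exchange them. It is outer by Lemma~\ref{lem:comm}. Given a projection $p\in P$, choose $q\le p$ in $M$ maximal subject to $q\theta(q)=0$, and let $p_0=p-q-\theta(q)$. Suppose $p_0\ne0$. An automorphism of a factor that fixes a nonzero corner pointwise is inner. So there is a nonzero $y=y^*\in p_0Mp_0$ with $\theta(y)=-y$. Then $q+1_{(0,\infty)}(y)$ contradicts maximality. Thus $p=q+\theta(q)$. Do this for one minimal projection in each summand of $F$, and transport the results by the matrix units of $F$ to obtain $g$. Note that $E(yg)=E(y\theta(g))$ for $y\in P$, so $E(yg)=E(y)/2$.

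(b) Write $P'$ as a free product of copies $X_1,X_2,\dots$ of $M$. Put $P_0=P$ and $P_k=P_{k-1}*_NX_k$. Applying (a) in $P_k$, choose successively projections $g_k\in P_k$ that commute with $F,g_1,\dots,g_{k-1}$ and satisfy $E(yg_k)=E(y)/2$ for $y\in P_{k-1}$. Let $D=W^*(g_1,g_2,\dots)$.
\end{proof}

We identify $(D,\phi)$ with $L^\infty[0,1]$, intervals with their indicator functions, and $W^*(F,D)$ with $L^\infty([0,1],F)$.

\begin{lemma}\label{lem:trace}
If $M$ is semifinite with trace $\Tr$, then $\Tr$ is semifinite on $N$ and $\Tr\circ E=\Tr$.
\end{lemma}

\begin{proof}
Write $\phi=\Tr(\rho\,\cdot)$. Finite permutations preserve $\phi$, and they preserve $\Tr$ because they have finite order. So $\rho$ is affiliated with $N$. The projections $p_k=1_{[1/k,k]}(\rho)$ have finite trace and increase to $1$. For $y\ge0$ we have $\Tr(p_kyp_k)=\phi(h_kyh_k)$, where $h_k=\rho^{-1/2}p_k\in N$. This quantity is unchanged when $y$ is replaced by $E(y)$.
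\end{proof}

In a II$_1$ factor, a spectral projection of $x$ and a minimal projection of $N$ must intersect if their traces add up to more than $1$. So we cannot always achieve $\langle x\rangle=M$ with a given distribution. The following substitute will be enough.

\begin{defi}
A projection $z\in N'\cap M$ is \emph{admissible} if either $z=1$, or $M$ is of type II$_1$, $E(z)$ is invertible and $z^\perp N$ is finite-dimensional. A subalgebra of $M$ is \emph{large} if it has the form $zMz\oplus C$, where $z$ is admissible and $C$ is generated by $z^\perp N$ and an abelian algebra commuting with $z^\perp N$.
\end{defi}

Thus if $z^\perp N=\bigoplus_kM_{n_k}(\Cpx)$, then $C=\bigoplus_kM_{n_k}(\Cpx)\otimes G_k$ with $G_k$ abelian. Every von Neumann algebra between $zMz\oplus z^\perp N$ and $zMz\oplus C$ is again large.

We will show that a large subalgebra has the same free power as $M$. Until the end of the section, all algebras are tracial and all expectations preserve the traces. For a nonzero projection $p\in R$, put
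\[
R[p,G]=R*_{\Cpx p+\Cpx p^\perp}(G\oplus\Cpx p^\perp).
\]
This is the free subproduct construction of~\cite{DR,D02}. It is characterized as the algebra generated by $R$ and a copy of $G$ that has unit $p$ and is free from $pRp$ in the corner under $p$. That corner is then $pRp*G$. The following facts are consequences of this description and of the associativity of free products.
\begin{enumerate}[(E1)]
\item If $R$ is a II$_1$ factor, so is $R[p,G]$, and up to $\cong_R$ it depends on $p$ only through $\tau(p)$.
\item If $p$ is a minimal projection, lying in the summand $M_k(\Cpx)$ of $R$, then $R[p,G]$ is obtained by replacing that summand by $M_k(\Cpx)\otimes G$.
\item $R[p,G][p,G']=R[p,G*G']$, and $Y*_N(R[p,G])=(Y*_NR)[p,G]$ when $N\subseteq R$.
\end{enumerate}
We call $R[p,G]$ an \emph{elementary extension} of $R$ if $G$ is abelian. The next lemma is of a type familiar from~\cite{DR,D02}. We prove it because we need isomorphisms that fix $R$.

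\begin{lemma}\label{lem:elem}
Let $R$ be a II$_1$ factor and $p\ne0$. Then $R[p,\Lc]\cong_RR*\Lc$. If $G$ is abelian, then $R[p,G]*\Lc\cong_RR*\Lc$.
\end{lemma}

\begin{proof}
Here free products and free powers are over $R$, and $X\mid Y$ means that $Y\cong_RX*_RX'$ for some $X'$. Let $s$ be a semicircular element free from $R$. For a nonzero projection $q\in R$, the element $qsq$ is semicircular and free from $qRq$~\cite{NS}. So $R_q=W^*(R,qsq)$ equals $R[q,L(\Ints)]$, and $R_q\fp=R[q,\Lc]$.

If $(q_a)$ is a finite partition of unity in $R$, the elements $s_{ab}=q_asq_b+q_bsq_a$, $a\le b$, form an $R$-valued semicircular family whose mixed covariances vanish. Hence they are free over $R$~\cite{Sh}. This shows that $R_{q'}\mid R_q$ for $q'\le q$, and in particular $R_p\mid R_1$. Now choose the partition with $\tau(q_a)\le\tau(p)/2$. Then $W^*(R,s_{ab})\mid R_{q_a\vee q_b}\mid R_p$, so $R_1\mid R_p\fp$. Thus $X=R_p\fp$ and $Y=R_1\fp$ divide each other. From $X\mid Y$ and $X\cong_RX*_RX$ we get $Y\cong_RX*_RY$, and symmetrically $X\cong_RX*_RY$. This proves the first assertion.

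Using it twice, together with (E1), (E3) and Theorem~\ref{thm:known}(c), we get
\[
R[p,G]*\Lc\cong_RR[p,G*\Lc]\cong_RR[p,\Lc]\cong_RR*\Lc.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Let $R$ and $Y$ be II$_1$ factors extending $N$, with $R$ a free power. Let $z\in N'\cap Y$ be a projection other than $0$ and $1$, with $z^\perp N$ finite-dimensional, and put $Y_z=zYz\oplus z^\perp N$. Then $R*_NY$ is obtained from the II$_1$ factor $R*_NY_z$ by finitely many elementary extensions, the last of which has $G=L(\Ints)$.
\end{lemma}

\begin{proof}
As $N$ has a minimal projection, $R\ne N$. By Lemma~\ref{lem:comm}, every algebra $R*_NX$ below is a II$_1$ factor. The algebra $z^\perp(N'\cap Y)z^\perp$ is a finite direct sum of II$_1$ factors. So we can pass from $z$ to $1$ in finitely many steps, each of which adds a projection $d\in N'\cap Y$ such that $dN$ is a matrix algebra and $\tau(d)\le\tau(z)$. It suffices to treat one step, from $z$ to $z_1=z+d$.

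Let $X=zYz\oplus dN\oplus z_1^\perp N$. By (E2), $X$ is $Y_z$ or an elementary extension of it. By (E3), the same relation holds between $S=R*_NX$ and $R*_NY_z$. Let $p$ be a minimal projection of $dN$. Choose $q\le z$ in $Y$ and partial isometries $v\in Y$ and $w\in S$ with
\[
v^*v=w^*w=p,\qquad vv^*=ww^*=q.
\]
By \eqref{eq:cover}, $X$ and $v$ generate $Y_{z_1}$. Hence $R*_NY_{z_1}=S*_XY_{z_1}$ is generated by $S$ and $u=w^*v$. It remains to show that $u$ is a Haar unitary in the corner under $p$, free from $pSp$, for then $R*_NY_{z_1}=S[p,L(\Ints)]$.

Consider a word $y_0u^{\eps_1}y_1\cdots u^{\eps_n}y_n$ with $n\ge1$, $\eps_i=\pm1$ and $y_i\in pSp$, where $\tau(y_i)=0$ whenever $0<i<n$ and $\eps_i\ne\eps_{i+1}$. We must show that its trace is zero. Call an element centered if its expectation onto $X$ vanishes. Since $pXq=0$, the letters $v,v^*$ are centered, and so are all elements of $pSq$ and $qSp$. After substituting $u=w^*v$, the interior gaps have the forms
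\[
v(y_iw^*)v,\qquad v^*(wy_i)v^*,\qquad v\,y_i\,v^*,\qquad v^*(wy_iw^*)v.
\]
In the first two the middle term is centered. In the third it is centered because $pXp=\Cpx p$. In the fourth, write $wy_iw^*=y'+y''$ with $y'$ centered and $y''\in qXq$. Then $v^*y''v\in pY_{z_1}p$ has trace zero, so it is a single centered letter of $Y_{z_1}$. No letter $v$ or $v^*$ borders two gaps of the fourth form. Our word is therefore a sum of alternating centered words that begin and end in $Y_{z_1}$, multiplied on both sides by elements of $S$. Each summand has trace zero.
\end{proof}

\begin{lemma}\label{lem:absorb}
If the II$_1$ factor $Y$ is a free power over $N$, and $N$ has a minimal projection, then $Y\cong_NY*\Lc$.
\end{lemma}

\begin{proof}
Choose $z$ as in Lemma~\ref{lem:cut}, with $z^\perp$ under the unit of a matrix summand of $N$. That lemma gives $Y\cong_NY*_NY=S[p,L(\Ints)]$ for a II$_1$ factor $S\supseteq N$. So $Y\cong_NY\fp$ is the free product over the factor $S\fp$ of the algebras $S\fp[p_i,L(\Ints)]$, where the $p_i$ are the copies of $p$. By (E1) and Lemma~\ref{lem:elem},
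\[
Y\cong_NS\fp[p_1,\Lc]\cong_NS\fp*\Lc.
\]
Since $\Lc*\Lc\cong\Lc$, the result follows.
\end{proof}

\begin{prop}\label{prop:large}
If $A\subseteq M$ is large, then $A\fp\cong_NM$.
\end{prop}

\begin{proof}
Write $A=zMz\oplus C$. We may assume $z\ne1$. Then $M$ is of type II$_1$, $E$ preserves the trace by Lemma~\ref{lem:trace}, and $N$ has a minimal projection. If $a\in Z(A)\cap N$, then $az$ is a multiple of $z$, and applying $E$ shows that $a$ is a scalar. So $A\fp$ is a II$_1$ factor.

Let $R$ be $M$ or $A\fp$. Both $R*_NA$ and $R*_NM$ arise from $R*_NM_z$ by finitely many elementary extensions, the first by (E2) and (E3), the second by Lemma~\ref{lem:cut}. Since $R\cong_NR*\Lc$ by Lemma~\ref{lem:absorb}, Lemma~\ref{lem:elem} gives
\[
R*_NA\cong_N(R*_NA)*\Lc\cong_N(R*_NM)*\Lc\cong_NR*_NM.
\]
For $R=M$ this reads $M*_NA\cong_NM$, and taking free powers gives $M*_NA\fp\cong_NM$. For $R=A\fp$ it reads $A\fp\cong_NA\fp*_NM$.
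\end{proof}

\section{Prescribed distributions}

We keep the hypotheses of Section~\ref{sec:factors}, with $M$ of arbitrary type, and first consider infinite-dimensional $N$.

\begin{lemma}\label{lem:units}
Suppose $\dim N=\infty$ and $n\ge2$. There are an admissible projection $z$, a partition of unity $\eps_1,\dots,\eps_n$ in $N$, and matrix units $(e_{\alpha\beta})$ in $M$, such that $e_{\alpha\alpha}=z\eps_\alpha\ne0$ and $E(e_{\alpha\beta})=0$ for $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
We first choose $z\in P$ and the $\eps_\alpha$ so that the projections $z\eps_\alpha$ are equivalent in $P$. In type III, take $z=1$ and any partition into nonzero projections. In type II$_\infty$, take $z=1$. By Lemma~\ref{lem:trace}, $1$ is a sum of projections of finite trace in $N$, and we group them into $n$ classes of infinite total trace.

In type II$_1$, let $c_k$ be the units of the matrix summands of $N$, and put $d=1-\sum_kc_k$. Each $c_k(N'\cap P)$ is a II$_1$ factor. So we can \emph{shrink} $c_k$, that is, replace it by a subprojection in $N'\cap P$ of any smaller positive trace. Shrinking finitely many terms of $1=d+\sum_kc_k$ gives an admissible $z$. If $d\ne0$, shrink so that $\tau(z-d)\le\tau(z)/n$, put $d^\perp$ under $\eps_1$, and divide $d$ in the diffuse algebra $dN$ so that the traces $\tau(z\eps_\alpha)$ are equal. If $d=0$, there are infinitely many $c_k$. Let $\eps_\alpha=c_\alpha$ for $\alpha<n$, and let $\eps_n$ be the remainder. Shrink finitely many $c_k$ with $k\ge n$ so that $\tau(z\eps_n)\le\min_{\alpha<n}\tau(c_\alpha)$. Then shrink $c_1,\dots,c_{n-1}$ to the trace $\tau(z\eps_n)$.

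In all cases we obtain matrix units $e'_{\alpha\beta}\in P$ with the required diagonal. Take $D$ commuting with them as in Lemma~\ref{lem:indep}(b), and a Haar unitary $v\in D$. Put $e_{\alpha\beta}=e'_{\alpha\beta}v^{\alpha-\beta}$.
\end{proof}

In the next proof we encode generators in a projection $f_0$ and cancel their contribution to $E$ by adding a flipped copy of the complement of $f_0$. The expectation of the resulting projection is then explicit.

\begin{prop}\label{prop:infinite}
Suppose $\dim N=\infty$ and $0<t<1$. There are a diffuse large subalgebra $A=zMz\oplus C$ and a projection $f\in A$ with $\phi(f)=t$, such that $\langle f\rangle$ contains $N$ and $zMz$.
\end{prop}

\begin{proof}
Choose an even $m>4$ with $1/m<t<1-1/m$. Apply Lemma~\ref{lem:units} inside $P$, with $n=3m$. Write the indices as pairs $\alpha=(i,k)$, so that the $e_{\alpha\beta}$ span $M_3(\Cpx)\otimes M_m(\Cpx)$, with unit $z$. Put $\eps^{(i)}=\sum_k\eps_{(i,k)}$. Take $\theta$, $g$ and $D$ from Lemma~\ref{lem:indep} for
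\[
F=\big(M_3(\Cpx)\otimes M_m(\Cpx)\big)\oplus z^\perp N,
\]
and let $A=zMz\oplus z^\perp W^*(N,D)$. This algebra is diffuse and large.

Let $r_+,r_-\in1\otimes M_m(\Cpx)$ be the projections onto the orthogonal vectors $(1,1,\dots,1)$ and $(1,-1,\dots,1,-1)$. Put
\[
q=r_+g+r_-\theta(g),\qquad \Pi=z-r_+-r_-.
\]
Then $q$ is a projection and $q+\theta(q)=r_++r_-$. Consequently $E(q)=E(z)/m$. Also $\eps_\alpha q\eps_\alpha=e_{\alpha\alpha}/m$.

Since $q$ commutes with $M_3(\Cpx)\otimes1$, we can write $qMq=M_3(\Cpx)\otimes Q$. By Theorem~\ref{thm:known}(a), $Q$ is generated by positive elements $a_1,a_2,a_3$ with $\sum_ia_i=1$ and $\|a_i-1/3\|<1/6$. Then
\[
f_0=\big(a_i^{1/2}a_j^{1/2}\big)_{i,j=1}^3\in qMq
\]
is a projection.

The matrix $(|\Pi_{\alpha\beta}|^2)$ has row sums $1-2/m$ and diagonal entries $(1-2/m)^2$. As $m>4$, it is strictly diagonally dominant, hence invertible. So the equations
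\[
\sum_\beta|\Pi_{\alpha\beta}|^2\gamma_\beta=\lambda_\alpha-\frac1m
\]
have a solution with all $\gamma_\beta\in(0,1)$ whenever all $\lambda_\alpha$ are close to $t$. Indeed, if they all equal $t$, the solution is $\gamma_\beta=(t-1/m)/(1-2/m)$. Choose such $\lambda_\alpha\in(0,1)$, pairwise distinct, with $\sum_\alpha\lambda_\alpha\phi(\eps_\alpha)=t$. Put
\[
h=\Pi\Big(\sum_\beta\gamma_\beta e_{\beta\beta}\Big)\Pi+z^\perp\sum_\alpha\lambda_\alpha\eps_\alpha\in F,
\]
and let $\hat h\in L^\infty([0,1],F)$ be the projection $s\mapsto1_{(s,1]}(h)$. It is orthogonal to $r_++r_-$, it commutes with $z$ and the $\eps^{(i)}$, and $E(\hat h)=E(h)$. Finally, set
\[
f=f_0+\theta(q-f_0)+\hat h\in A.
\]
The three terms are orthogonal projections. Since $E\circ\theta=E$,
\[
E(f)=E(q)+E(h)=\sum_\alpha\lambda_\alpha\big(E(z)+E(z^\perp)\big)\eps_\alpha=\sum_\alpha\lambda_\alpha\eps_\alpha.
\]
Thus $\phi(f)=t$, and $\langle f\rangle$ contains every $\eps_\alpha$. It therefore contains
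\[
\sum_i\eps^{(i)}f\eps^{(i)}=\operatorname{diag}(a_i)+\theta\big(\operatorname{diag}(1-a_i)\big)+\hat h.
\]
The spectral projection of this operator for $(1/6,1/2)$ is $q$. So $\langle f\rangle$ contains $f_0=qf$ and each of its matrix entries. As the $a_i$ are invertible and generate $Q$, it contains $qMq$. Applying \eqref{eq:cover} to the partial isometries $\sqrt m\,\eps_\alpha q$, we get $zMz\subseteq\langle f\rangle$. Hence $\langle f\rangle$ also contains $E(zN)=E(z)N=N$.
\end{proof}

For the next two results let $2\le\dim N<\infty$. Put $l=2$ if $\dim N\ge3$, and $l=3$ if $\dim N=2$. A \emph{model} is a finite-dimensional Hilbert space, possibly zero, with a unital representation of $N$ and a partition of unity into $l$ projections.

\begin{lemma}\label{lem:plant}
For every model $K_0$ there is a model $K_1$, on which $N$ acts faithfully, with the following property. Let $K=K_0\oplus K_1$ and let $Q$ be any von Neumann algebra with separable predual. Then the given partition of unity on $K$ is a norm limit of partitions of unity in $B(K)\otimes Q$, each of which generates $B(K)\otimes Q$ together with $N$.
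\end{lemma}

\begin{proof}
If $l=2$, let $B=N$ and let $p$ be the first projection of the partition. If $l=3$, let $B=\Cpx^3$ act through the partition and let $p$ be a minimal projection of $N$. In both cases $d=\dim B\ge3$. It suffices to approximate $p$ in norm by projections $f$ that generate $B(K)\otimes Q$ together with $B$. For $l=3$ we then conjugate by a unitary close to $1$ that carries $f$ back to $p$.

Write $B=\bigoplus_kM_{n_k}(\Cpx)$. Let $m_k$ be the multiplicities of its representation and let $r$ be the rank of $p$. Adding a copy of the left regular $B$-module on which $p=1$ increases $n_kr-m_k$ by $n_k(d-1)$. Add one or more such copies, until $m_k<n_kr$ for all $k$. Then add simple modules on which $p=0$, until $m_k=n_kr$. The added modules form $K_1$. Now $N$ acts faithfully on $K_1$, and $K\cong B\otimes\Cpx^r$ as a $B$-module.

Let $b_1=1,b_2,\dots,b_d$ be a self-adjoint basis of $B$. For $\xi\in B(\Cpx^r,K)\otimes Q$, put
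\[
T_\xi=(b_1\xi,\dots,b_d\xi),\qquad\Phi(\xi)=(\xi^*b_1\xi,\dots,\xi^*b_d\xi).
\]
Thus $T_\xi$ is a square matrix over $Q$. For scalar $\xi$, its determinant is a nonzero polynomial in $\xi$, and its invertibility is unaffected by replacing $\xi$ by $\xi(\xi^*\xi)^{-1/2}$. So there is a scalar isometry $\xi_0$ with $T_{\xi_0}$ invertible and $\xi_0\xi_0^*$ as close to $p$ as we like. The derivative of $\Phi$ at $\xi_0$ is $\delta\mapsto(2\operatorname{Re}\delta^*b_j\xi_0)_j$. Since $T_{\xi_0}$ is invertible, this derivative has a bounded right inverse on the self-adjoint $d$-tuples in $M_r(\Cpx)\otimes Q$. By the implicit function theorem, $\Phi$ maps each neighborhood of $\xi_0$ onto a neighborhood of $\Phi(\xi_0)=(1,h_2,\dots,h_d)$.

The pair $h_2,h_3$ is a norm limit of self-adjoint pairs generating $M_r(\Cpx)\otimes Q$. To see this, first make scalar perturbations so that $h_2$ has simple spectrum and $h_3$ has no zero entry in an eigenbasis of $h_2$. Then add small multiples of two self-adjoint generators of $Q$ to the upper left entries of $h_2$ and $h_3$, respectively.

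We obtain an isometry $\xi$ close to $\xi_0$ such that $T_\xi$ is invertible and the $\xi^*b_j\xi$ generate $M_r(\Cpx)\otimes Q$. Let $f=\xi\xi^*$. Then $W^*(B,f)$ contains $\xi y\xi^*$ for every $y\in M_r(\Cpx)\otimes Q$. The elements $b_i\xi y\xi^*b_j$ span $T_\xi(M_{dr}(\Cpx)\otimes Q)T_\xi^*=B(K)\otimes Q$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $t_1,\dots,t_l>0$ have sum $1$. There are a diffuse large subalgebra $A=zMz\oplus C$ and a partition of unity $f_1,\dots,f_l$ in $A$ with $\phi(f_j)=t_j$, such that $\langle f_1,\dots,f_l\rangle$ contains $N$ and $zMz$.
\end{prop}

\begin{proof}
Take $D$ from Lemma~\ref{lem:indep}(b) with $F=N$. We first construct a partition $(f_j^0)$ of step functions in $L^\infty([0,1],N)$ that recovers $N$.

Fix matrix units $(e_{ab})$ for $N$. List projections $p_k\in N$ as follows: all the $e_{aa}$, and, for each $a<b$ in the same summand, the pair of rank-one projections onto the vectors $(1,2)$ and $(2,-1)$ in the coordinates $a,b$. Such a pair has sum $e_{aa}+e_{bb}$. Choose disjoint short intervals $J_k$ such that the two members of each pair receive equal lengths and the diagonal matrix $\sum_k|J_k|p_k$ has distinct diagonal entries. On $J_k$, let $f_1^0=p_k$ and $f_2^0=p_k^\perp$. Divide the rest of $[0,1]$ into intervals $I_1,\dots,I_l$ of positive length, with $f_j^0=1$ on $I_j$, so that $\phi(f_j^0)=t_j$. For $y\in N$ we have
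\[
E(f_1^0yf_1^0)=|I_1|y+\sum_k|J_k|\,p_kyp_k.
\]
Taking $y=1$ shows that each $e_{aa}$ is a polynomial in $E(f_1^0)$. For $y=e_{aa}$ and $b>a$ in the same summand, the $(a,b)$ entry is $-6/25$ times the length given to that pair, so it is nonzero.

Thus $N$ has a basis consisting of finitely many expressions built from $f_1^0$ by algebraic operations and $E$. These expressions are strongly continuous on the set of projections, and linear independence is an open condition. So there is $\eta>0$ such that, for projections $f\in M$,
\begin{equation}\label{eq:open}
\|f-f_1^0\|_\phi<\eta\quad\Longrightarrow\quad N\subseteq\langle f\rangle.
\end{equation}
By Lemmas~\ref{lem:indep} and~\ref{lem:trace}, $M$ is of type II$_1$ or III.

\smallskip
\emph{Type II$_1$.} Apply Lemma~\ref{lem:plant} with $K_0=0$. Let $c_k$ be the minimal central projections of $N$. Choose short intervals $d_k\subseteq I_1$ so that the traces of the minimal projections of the algebras $c_kd_kN$ are proportional to the multiplicities of $N$ on $K$. Then $z=\sum_kc_kd_k$ is admissible, and $zMz\cong B(K)\otimes Q$ with $zN$ corresponding to $N\otimes1$. Hence some partition $(f_j')$ of $z$ generates $zMz$ together with $zN$.

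Start with the partition $f_j'+z^\perp f_j^0$. For each $j>1$, transfer a subinterval of $I_j$ of length $\phi(f_j')$ from the $j$th projection to the first. This is possible if $\phi(z)$ is small. The resulting partition $(f_j)$ lies in the diffuse large algebra $A=zMz\oplus z^\perp W^*(N,D)$. It satisfies $\phi(f_j)=t_j$ and $\|f_1-f_1^0\|_\phi^2\le2\phi(z)$. For small $\phi(z)$, \eqref{eq:open} gives $N\subseteq\langle f_1\rangle$. The algebra $B=W^*(N,f_1,\dots,f_l)$ commutes with $z$. Since $zB=zMz$ is of type II and $z^\perp B$ is of type I, we have $z\in B$. Therefore $zMz\subseteq B$.

\smallskip
\emph{Type III.} Here we take $z=1$ and $A=M$. Partition $[0,1]$ into intervals $g_0,\dots,g_r$, with $g_0$ very short, such that the $f_j^0$ are constant on each of $g_1,\dots,g_r$. In a faithful representation of $N$, these constant values define $r$ models. Let $K_0$ be their direct sum and apply Lemma~\ref{lem:plant}. Two unital embeddings of a finite-dimensional algebra in a type III factor are unitarily conjugate. So we can write $M=B(K)\otimes Q$, compatibly with $N$, in such a way that $g_0$ is the projection onto $K_1$ and $g_1,\dots,g_r$ are the projections onto the summands of $K_0$. The scalar partition on $K$ then agrees with $(f_j^0)$ under $g_0^\perp$. Letting $|g_0|\to0$, we obtain partitions $(f_j^{(\nu)})$ that converge strongly to $(f_j^0)$, each of which generates $M$ together with $N$.

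It remains to make the values of $\phi$ exact. For $j<l$, choose disjoint short intervals $d_j\subseteq I_j$ and $d_j'\subseteq I_l$, with $\phi(d_1+d_1')<\eta^2/4$. The algebra $N'\cap M$ is a finite direct sum of type III factors, and every nonzero projection of $D$ has central support $1$ in it. So unitaries in the corner of $N'\cap M$ under $d_j+d_j'$ can carry $d_j$ to a strictly smaller, or to a strictly larger, projection of $D$. Join two such unitaries by a norm-continuous path $u_j(s)$, $-1\le s\le1$, extended by the identity outside that corner. For $s\in[-1,1]^{l-1}$, put $u(s)=\prod_{j<l}u_j(s_j)$. For $j<l$ we have
\[
u(s)f_j^0u(s)^*=f_j^0-d_j+u_j(s_j)d_ju_j(s_j)^*.
\]
Hence $\phi(u(s)f_j^0u(s)^*)-t_j$ is negative when $s_j=-1$ and positive when $s_j=1$. Moreover $\|u(s)f_1^0u(s)^*-f_1^0\|_\phi<\eta/2$.

The family $u(s)$ is norm compact. So for large $\nu$ the same sign conditions hold with $f_j^{(\nu)}$ in place of $f_j^0$, and $\|u(s)f_1^{(\nu)}u(s)^*-f_1^0\|_\phi<\eta$ for all $s$. By the Poincar\'e--Miranda theorem there is $s$ such that $f_j=u(s)f_j^{(\nu)}u(s)^*$ satisfies $\phi(f_j)=t_j$ for all $j$. Since $u(s)$ commutes with $N$, the $f_j$ generate $M$ together with $N$. By \eqref{eq:open}, $\langle f_1,\dots,f_l\rangle=M$.
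\end{proof}

\begin{thm}\label{thm:law}
Let $M$ be a factor that is a free power over $N$, with $\Cpx\ne N\ne M$, and let $\phi=\phi\circ E$. Let $\mu$ be a compactly supported probability measure on $\Reals$ that is not a point mass. If $\dim N=2$, assume that the support of $\mu$ has at least three points. Then $(M,N,\phi)$ is realized with distribution $\mu$.
\end{thm}

\begin{proof}
Let $l=3$ if $\dim N=2$, and $l=2$ otherwise. Partition $\Reals$ into Borel sets $\Delta_1,\dots,\Delta_l$ with $t_j=\mu(\Delta_j)>0$. Take $A$ and $(f_j)$ from Proposition~\ref{prop:infinite} or~\ref{prop:finite}. A maximal abelian subalgebra of $A$ containing the $f_j$ is diffuse. It therefore contains a self-adjoint $x$ with distribution $\mu$ and $1_{\Delta_j}(x)=f_j$. Since $A$ contains $N$, it is invariant under $E$, and so
\[
zMz\oplus z^\perp N\subseteq\langle x\rangle\subseteq A.
\]
Thus $\langle x\rangle$ is large. Now apply Proposition~\ref{prop:large} and Lemma~\ref{lem:reduce}.
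\end{proof}

The restriction in dimension two cannot be removed.

\begin{prop}\label{prop:exception}
Let the II$_1$ factor $M$ be a free power over $N\cong\Cpx^2$, let $\phi=\phi\circ E$, and suppose the support of $\mu$ has exactly two points. Then $(M,N,\phi)$ is realized with distribution $\mu$ if and only if $M\cong L(\Fi)$.
\end{prop}

\begin{proof}
After an affine change of variable, we are asking for projections with a given value $t\in(0,1)$ of $\phi$. Let $e$ be a minimal projection of $N$. Let $f\in M$ be a projection that does not commute with $e$, and put $A=W^*(e,f)$. Then $A$ is of type I and $Z(A)\cap N=\Cpx$, so $A\fp$ is a II$_1$ factor. Projections of equal trace in $\Lc$ are unitarily conjugate, so Theorem~\ref{thm:known}(c) gives $A*\Lc\cong_NN*\Lc$. By Lemma~\ref{lem:absorb},
\[
A\fp\cong_NA\fp*\Lc\cong_N(A*\Lc)\fp\cong_N(N*\Lc)\fp\cong_NN*\Lc\cong\Lc.
\]
If a sequence of projections realizes the triple, its first term does not commute with $e$, because $M$ is a factor. By Theorem~\ref{thm:KS}(a), $M\cong\Lc$.

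Conversely, suppose $M\cong\Lc$. Then $M\cong_NN*\Lc$. Take small equivalent projections $p\le e$ and $p'\le e^\perp$, and a projection under $p+p'$ that does not commute with $e$. By adding suitable subprojections of $e-p$ and $e^\perp-p'$, we obtain a projection $f$ with $\phi(f)=t$ and $E(f)\notin\Cpx$. Then $\langle f\rangle=W^*(e,f)$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

We can now strengthen \cite[Theorem 3.3]{DK} by prescribing both the distribution and the generated algebra.

\begin{cor}\label{cor:DK}
Let $N$ be a countably generated von Neumann algebra with a faithful normal state $\phi$. Let $\mu$ be a compactly supported probability measure on $\Reals$ that is not a point mass. Then the factor $(N,\phi)*(L(\Fi),\tau)$ is generated by a quantum exchangeable sequence with distribution $\mu$ and tail algebra $N$. If $\phi$ is a trace, the joint distribution of the sequence is tracial.
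\end{cor}

\begin{proof}
The algebra $M=N*\Lc$ is the free power of $N*L(\Ints)$ over $N$. No nonscalar element of $N$ commutes with a Haar unitary free from $N$, so $M$ is a factor by Theorem~\ref{thm:known}(b). If $N=\Cpx$, take a free sequence with distribution $\mu$ and use Theorem~\ref{thm:known}(c). Otherwise apply Theorem~\ref{thm:law} or, in the exceptional case, Proposition~\ref{prop:exception}.
\end{proof}

We end with one factor that displays all the thresholds in the dimension of the tail algebra.

\begin{example}
Let $A=L(\mathrm{SL}_3(\Ints))$, and for a subalgebra $N\subseteq A$ give $M=A\fp$ its trace. Then $M$ is a II$_1$ factor containing a II$_1$ factor with property (T), so it is not $L(\Fi)$~\cite{CJ}. If $N=\Cpx$, the inclusion is not realized at all, by Theorem~\ref{thm:main}(iii). If $N\cong\Cpx^2$, it is realized with every compactly supported distribution whose support has at least three points, but not by projections. If $\dim N\ge3$, it is realized by projections of any prescribed trace in $(0,1)$.
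\end{example}

\end{document}
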